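# Optimal Low-Power Status Updates for Arbitrary Sensing Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study battery-powered sources that send status updates to an access point using carrier sensing and random sleep periods. Bedewy, Sun, Singh and Shroff posed the problem of choosing the sleep parameters to minimize the weighted peak age of information (AoI) under per-source lifetime constraints. The problem is non-convex, and their solution is guaranteed to be optimal only as the ratio $\epsilon$ of the sensing time to the mean transmission time tends to zero. We solve the problem exactly for every $\epsilon>0$, all weights and all energy budgets. It is equivalent to a convex program and has a single local minimum, which is described by two scalars that can be found by bisection. The same holds for the time-average AoI. We determine the leading loss caused by a positive sensing time, and we extend the convexity to unequal transmission times and nonzero sensing energy. When the mean transmission time is unknown, certainty-equivalent learning has $O(\log H)$ expected regret and excess energy use over $H$ cycles, and no policy improves this order for both.

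## I. Introduction

Monitoring and control systems act on the most recent measurements they have received. The *age of information* (AoI) [2] measures how stale these measurements are. When the sensors must run for years on a battery, freshness competes with lifetime, because a sensor saves energy by sleeping and its age grows while it sleeps.

Bedewy, Sun, Singh and Shroff [1] studied this trade-off for the asynchronous sleep-wake protocol of Chen et al. [3]. Each source wakes at random times, senses the channel for a time $t_s$, and transmits if it hears nothing. They minimized the weighted peak age subject to one energy constraint per source. Let $\epsilon=t_s/\mathbb E[T]$, where $T$ is the transmission time. Their main results [1, Theorems 1 and 3] give a feasible solution whose optimality gap, as $\epsilon\to0$, is $O(\sqrt\epsilon)$ when energy is adequate and $O(\epsilon)$ when it is scarce. The optimum for $\epsilon>0$ was left undetermined. This paper determines it.

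### A. Related Works

To our knowledge, the guarantees of [1] are the best available for this problem. Maatouk et al. [4] gave a convex formulation of age minimization for idealized CSMA without energy constraints. More recently, Wang et al. [5] obtained constant-factor approximations for energy-constrained periodic wake schedules, which have no contention. Chen et al. [6] analyzed age-threshold CSMA by a mean-field approximation and tuned it by grid search.

The closest structural result is due to Leith, Subramanian and Duffy [7]. They proved that the 802.11 rate region is log-convex, also under upper bounds on the attempt probabilities. Its boundary was described in [8]. Convex energy-utility formulations are known for slotted random access, where energy is linear in the attempt probability [9]. In the present problem, the energy use of a source depends on the parameters of all sources, and its constraint remains non-convex after a logarithmic change of variables. Our new ingredient is identity (5) below, which removes this obstacle.

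We also use several known ideas: geometric programming [10], the monotone iteration of Yates [11], and water-filling at a fixed total rate, which [1] used for $t_s=0$. Our learning rule uses the certainty-equivalent episodes of [1]. The use of the van Trees inequality for logarithmic regret lower bounds follows work on dynamic pricing [12].

### B. Key Contributions

- For every positive sensing time, the problem of [1] has an exact convex reformulation and a unique local minimum (Theorem 1).
- We give the optimal solution by one formula that covers both energy regimes (Theorem 2). As in [1], the access point broadcasts only two numbers. Theorems 1 and 2 also cover the time-average age.
- We find the exact leading terms of the optimal age and of the gap of the solution in [1] (Theorem 3).
- We extend the convexity to source-dependent transmission times, a separate collision time, and sleep and sensing energy (Theorem 5).
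- For unknown $\mathbb E[T]$, where [1] has a $\tilde O(\sqrt H)$ bound, we prove matching logarithmic bounds for regret measured by stationary cost (Theorem 9).

## II. Model and Formulation

### A. Network Model and Sleep-wake Scheduling

We use the model of [1], with $M\ge2$ sources and $\epsilon=t_s/\mathbb E[T]>0$. The sleep periods of source $l$ are exponential with mean $\mathbb E[T]/r_l$. For $\mathbf r=(r_1,\dots,r_M)\in(0,\infty)^M$, write
$$S=\sum_i r_i,\qquad S_l=S-r_l,\qquad S_{lj}=S-r_l-r_j\quad(j\neq l).$$

Time is divided into independent *cycles*. A cycle begins with an exponential idle period of mean $\mathbb E[T]/S$, which source $j$ ends with probability $r_j/S$. Every other source $i$ independently wakes too soon to detect $j$ with probability $1-e^{-\epsilon r_i}$, and then also transmits. The busy period that follows is an independent copy of $T$. A packet is generated when its transmission starts. It is delivered at the end of the cycle if no other source transmitted.

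### B. Age Metrics

Measure time in units of $\mathbb E[T]$. The delivery rate of source $l$ is
$$\mu_l(\mathbf r)=\frac{r_le^{-\epsilon S_l}}{1+S}.\tag{1}$$
Its average peak age and, if $\mathbb E[T^2]<\infty$, its time-average age are
$$\Delta_l^{\rm peak}=\frac1{\mu_l}+1,\qquad \Delta_l^{\rm avg}=\frac1{\mu_l}+\frac{\mathbb E[T^2]}{2\mathbb E[T]^2}\cdot\frac{S}{1+S}.\tag{2}$$
The first formula is from [1]. Both are derived in Appendix A.

### C. Energy Constraint

The fraction of time in which source $l$ transmits is [1], [3]
$$\sigma_l(\mathbf r)=\frac{r_l+S_l(1-e^{-\epsilon r_l})}{1+S}=\frac{S-S_le^{-\epsilon r_l}}{1+S}.\tag{3}$$
The source reaches its target lifetime if $\sigma_l\le b_l$, where $b_l>0$ is its allowed average power divided by its transmit power.

### D. Problem Formulation

Given weights $w_l>0$ with sum $\bar w$ and a constant $\zeta\ge0$, consider **Problem 1**:
$$F^\star=\min_{\mathbf r>0}\ F(\mathbf r):=\sum_l\frac{w_l}{\mu_l(\mathbf r)}+\zeta\frac{S}{1+S}\qquad\text{s.t. }\ \sigma_l(\mathbf r)\le b_l\ \ \forall l.\tag{4}$$
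For $\zeta=0$ this is Problem 1 of [1], whose objective is $F+\bar w$. For $\zeta=\bar w\,\mathbb E[T^2]/(2\mathbb E[T]^2)$, the function $F$ is the weighted time-average age.

## III. Main Results

### A. An Exact Convex Reformulation

Passing to $z_l=\log r_l$ does not make Problem 1 convex. Already at $\epsilon=0$, a constraint with $b_l<1$ reads $(1-b_l)e^{z_l}\le b_l(1+\sum_{j\ne l}e^{z_j})$, which describes the complement of a convex set. We therefore treat the delivery rates as additional variables. Since $r_j/(1+S)=\mu_je^{\epsilon S_j}$ and $S_j=S_{lj}+r_l$, equation (3) becomes
$$\sigma_l=\mu_le^{\epsilon S_l}+(e^{\epsilon r_l}-1)\sum_{j\ne l}\mu_je^{\epsilon S_{lj}}.\tag{5}$$
The right side is a *positive series* in $(\boldsymbol\mu,\mathbf r)$, that is, a nonzero, everywhere convergent power series with nonnegative coefficients. A positive series is nondecreasing in each variable. Both it and its logarithm are convex in the logarithms of the variables.

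For $\mathbf y,\mathbf z\in\mathbb R^M$ and $r_l=e^{z_l}$, define
$$\begin{aligned}
Y_l(\mathbf z)&=\log\mu_l(\mathbf r)=z_l-\epsilon S_l-\log(1+S),\\
f(\mathbf y,\mathbf z)&=\sum_lw_le^{-y_l}+\zeta\sum_le^{y_l+\epsilon S_l},\\
g_l(\mathbf y,\mathbf z)&=e^{y_l+\epsilon S_l}+(e^{\epsilon r_l}-1)\sum_{j\ne l}e^{y_j+\epsilon S_{lj}}.
\end{aligned}\tag{6}$$
Then $f$ and $g_l$ are convex and $Y_l$ is concave. When $\mathbf y=\mathbf Y(\mathbf z)$, we have $f=F$ and $g_l=\sigma_l$. Hence **Problem 2**,
$$\min_{\mathbf y,\mathbf z}\ f(\mathbf y,\mathbf z)\qquad\text{s.t. }\ g_l(\mathbf y,\mathbf z)\le b_l,\quad y_l\le Y_l(\mathbf z)\ \ \forall l,\tag{7}$$
is a convex relaxation of Problem 1.

**Theorem 1 (Exact convexity).** *For all $\epsilon>0$, $\zeta\ge0$ and positive $(w_l,b_l)_{l=1}^M$:*

*(a) Problem 1 has exactly one Karush–Kuhn–Tucker (KKT) point $\mathbf r^\star$. It is the global minimizer and the only local minimizer.*

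*(b) Problem 2 has optimal value $F^\star$, and its unique solution is $(\log\boldsymbol\mu(\mathbf r^\star),\log\mathbf r^\star)$.*

*Proof.* See Section IV-A. ∎

### B. The Optimal Solution

Let $W_0$ be the inverse of $t\mapsto te^t$ on $[0,\infty)$. Let $\psi$ be the inverse of the increasing bijection $\chi(t)=te^{\epsilon t/2}/\sqrt{1+\epsilon t}$ of $[0,\infty)$. For a candidate total rate $x>0$, define the caps
$$u_l(x)=x-\frac1\epsilon W_0\Big(\epsilon e^{\epsilon x}\,[x-b_l(1+x)]^+\Big)\in(0,x],\qquad U(x)=\sum_lu_l(x).\tag{8}$$
If $U(x)\ge x$, set
$$r_l(x)=\min\big\{u_l(x),\ \psi(\beta(x)\sqrt{w_l})\big\},\tag{9}$$
where $\beta(x)$ is the smallest number for which $\sum_lr_l(x)=x$.

It remains to choose $x$. For any $\mathbf r$, put
$$h(t)=\frac t{1+\epsilon t},\qquad A_l=\frac{w_l}{\mu_l},\qquad q_l=\frac{1+r_l-e^{\epsilon r_l}}{(1+S)(1+\epsilon S_l)}.\tag{10}$$
With these evaluated at $\mathbf r(x)$, and with $\nu=(1+x)e^{\epsilon x}/\beta(x)^2$, define
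$$\Phi(x)=\frac{\sum_lA_l}{h(1+x)}+\frac{\zeta}{(1+x)^2}-\nu-\sum_l\Big(\frac{A_l}{h(r_l)}-\nu\Big)q_l.\tag{11}$$

**Theorem 2 (Optimality for every sensing time).** *Let $x^\star=\sum_lr_l^\star$. Then $\mathbf r^\star=\mathbf r(x^\star)$. Moreover, $x^\star$ is determined by the following test: for every $x>0$,*
$$x<x^\star\iff U(x)>x\ \text{ and }\ \Phi(x)<0.\tag{12}$$

*Proof.* See Section IV-B. ∎

### C. Short Sensing Times

Let $\zeta=0$, $B=\sum_lb_l$ and $b_{\min}=\min_lb_l$. We recall the feasible solution $\mathbf r^\circ$ of [1].

In the *energy-adequate regime* $B\ge1$, let $a_l=\min\{b_l,\beta_0\sqrt{w_l}\}$, where $\beta_0$ is the smallest number for which $\sum_la_l=1$. Then $r_l^\circ=a_lx^\circ$, with $x^\circ=-\frac12+\sqrt{\frac14+\frac1\epsilon}$. In this regime put
$$C_1=\sum_l\frac{w_l}{a_l},\qquad \nu_0=\beta_0^{-2},\qquad K=\sum_l(1-a_l)\Big(\frac{2w_l}{a_l}-\nu_0a_l\Big).$$

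In the *energy-scarce regime* $B<1$, the solution is $r_l^\circ=b_lx^\circ$, with
$$x^\circ=\frac{2}{1-B+\sqrt{(1-B)^2+4\epsilon(B-b_{\min})}}.$$

**Theorem 3 (Sharp asymptotics).** *Fix the weights and budgets, let $\zeta=0$, and let $\epsilon\to0$.*

*(a) If $B\ge1$, then*
$$F^\star=C_1+2\sqrt{\nu_0K\epsilon}+O(\epsilon),\qquad F(\mathbf r^\circ)=C_1+(2C_1-\bar w)\sqrt\epsilon+O(\epsilon),$$
*and $2C_1-\bar w>2\sqrt{\nu_0K}$.*

*(b) If $B<1$, then*
$$F^\star=\sum_l\frac{w_l}{b_l}\Big(1+2\epsilon\frac{B-b_l}{1-B}\Big)+O(\epsilon^2),$$
$$F(\mathbf r^\circ)-F^\star=\frac{\epsilon}{1-B}\sum_lw_l\Big(1-\frac{b_{\min}}{b_l}\Big)+O(\epsilon^2).$$

*Proof.* See Section IV-C. ∎

**Remark 1.** By [1, Corollary 5], the limit of $F^\star+\bar w$ is the age of the optimal synchronized scheduler considered there. Theorem 3 therefore gives the leading cost of operating asynchronously. The solution $\mathbf r^\circ$ can exceed this cost by an arbitrarily large factor. For example, take $\mathbf w=(m^2,1)$ and $\mathbf b=(1,1)$. The coefficient of $\sqrt\epsilon$ is $2(m+1)\sqrt{2m}$ for $\mathbf r^\star$ and $m^2+4m+1$ for $\mathbf r^\circ$.

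### D. Discussion

*1) Implementation.* The test (12) allows bisection on the channel utilization $\rho=x/(1+x)$.

> **Algorithm 1: Optimal sleep-wake scheduler, with accuracy $\delta>0$**
> 1. The access point sets $\rho_-=0$ and $\rho_+=1$.
> 2. While $\rho_+>(1+\delta)\rho_-$, it sets $\rho=(\rho_-+\rho_+)/2$ and $x=\rho/(1-\rho)$. If $U(x)>x$ and $\Phi(x)<0$, it sets $\rho_-=\rho$. Otherwise it sets $\rho_+=\rho$.
> 3. It broadcasts $x=\rho_-/(1-\rho_-)$ and $\beta(x)$.
> 4. Source $l$ evaluates (9) from these two numbers and $w_l,b_l,\epsilon$.

An iteration needs $O(M)$ evaluations of scalar functions and the solution of one monotone equation for $\beta(x)$. We treat these operations as exact.

**Corollary 4 (Convergence).** *Let $\rho^\star=x^\star/(1+x^\star)$. Algorithm 1 stops after at most $\lceil\log_2\frac{1+\delta}{\delta\rho^\star}\rceil$ iterations. Its output is feasible and has cost at most $(1+\delta)F^\star$. If $\zeta=0$, then $\rho^\star\ge\min\{b_{\min},1/(2+\epsilon)\}$.*

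*Proof.* See Section IV-B. ∎

*2) Unequal durations and sensing energy.* The model of [1] gives all transmissions and collisions the same distribution, and it neglects sleep and sensing energy. Convexity needs neither simplification.

Let source $l$ wake at rate $v_l$ in unnormalized time, and define $V,V_l,V_{lj}$ from $\mathbf v$ as $S,S_l,S_{lj}$ were defined from $\mathbf r$. Let a success of source $l$ have mean duration $\tau_l>0$, and let a collision have mean duration $\tau_0>0$. Denote the delivery rate by $m_l(\mathbf v)$, so that the average peak age is $\tau_l+1/m_l$. Let the power consumption be
$$P_l(\mathbf v)=c_{l0}+c_{l1}\sigma_l+c_{l2}\,v_l(1-\sigma_l),\qquad c_{l0},c_{l2}\ge0,\ c_{l1}>0,$$
where $\sigma_l$ is again the fraction of time spent transmitting. The three terms model baseline power, additional transmit power, and sensing at wake-ups.

**Theorem 5 (Log-convexity in the general model).** *For any $\mathbf v',\mathbf v''>0$ and $t\in[0,1]$, there is $\mathbf v>0$ such that, for all $l$,*
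$$m_l(\mathbf v)=m_l(\mathbf v')^t\,m_l(\mathbf v'')^{1-t},\qquad P_l(\mathbf v)\le P_l(\mathbf v')^t\,P_l(\mathbf v'')^{1-t}.$$
*Minimizing any convex function of $\log\mathbf m$ subject to $P_l\le P_{\max,l}$ is equivalent to an explicit convex program in $2M+1$ variables.*

*Proof.* See Appendix C. ∎

This covers the weighted peak age, the largest peak age, and proportionally fair throughput.

## IV. Proofs of the Main Results

### A. The Proof of Theorem 1

We proceed in three steps. Write $\partial_j=\partial/\partial r_j$ and
$$A=\sum_lA_l,\qquad D_l=\frac{e^{-\epsilon r_l}(1+\epsilon S_l)}{1+S},\qquad \kappa=\frac{\sum_jh(r_j)}{h(1+S)}.$$

**Step 1:** We record the derivatives of the objective and the constraints.

**Lemma 6.** *At every $\mathbf r>0$,*
$$\partial_jF=\frac A{h(1+S)}-\frac{A_j}{h(r_j)}+\frac\zeta{(1+S)^2},\qquad\partial_j\sigma_l=D_l(\mathbb 1_{\{j=l\}}-q_l).\tag{13}$$
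*The gradients $\nabla\sigma_1,\dots,\nabla\sigma_M$ are linearly independent. For every $l$,*
$$\sum_jr_j\,\partial_j\sigma_l>0,\qquad\sum_jh(r_j)\,\partial_j\sigma_l>0.\tag{14}$$

*Proof.* See Appendix B. ∎

The first inequality in (14) shows that scaling $\mathbf r$ down strictly reduces every $\sigma_l$.

**Step 2:** We turn a stationarity condition for Problem 1 into a global bound for Problem 2. The main task is to show that the multipliers of the constraints $y_l\le Y_l(\mathbf z)$ are positive.

**Lemma 7.** *Let $\mathbf r$ be feasible, with sum $x$. Suppose that $\boldsymbol\lambda\ge0$ and $\phi\le0$ satisfy*
$$\nabla(F+\boldsymbol\lambda^{\!\top}\boldsymbol\sigma)(\mathbf r)=\phi\mathbf 1,\qquad\lambda_l(\sigma_l(\mathbf r)-b_l)=0\ \ \forall l.\tag{15}$$
*Put $\mathbf z=\log\mathbf r$, $\mathbf y=\mathbf Y(\mathbf z)$, $G=f+\boldsymbol\lambda^{\!\top}\mathbf g$ and $\boldsymbol\gamma=-\nabla_{\mathbf y}G(\mathbf y,\mathbf z)$. Then $\boldsymbol\gamma>0$. With $S'=\sum_ie^{z_i'}$, the function*
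$$L(\mathbf y',\mathbf z')=G(\mathbf y',\mathbf z')+\boldsymbol\gamma^{\!\top}(\mathbf y'-\mathbf Y(\mathbf z'))-\phi x\log S'$$
*has a positive definite Hessian everywhere and zero gradient at $(\mathbf y,\mathbf z)$. Every feasible point $(\mathbf y',\mathbf z')\ne(\mathbf y,\mathbf z)$ of Problem 2 satisfies*
$$f(\mathbf y',\mathbf z')>F(\mathbf r)+\phi x\log(S'/x).\tag{16}$$

*Proof.* The gradient of $L$ in $\mathbf y'$ vanishes at $(\mathbf y,\mathbf z)$ by the choice of $\boldsymbol\gamma$. Differentiating the identity $G(\mathbf Y(\mathbf z),\mathbf z)=(F+\boldsymbol\lambda^{\!\top}\boldsymbol\sigma)(e^{\mathbf z})$ and using (15) gives
$$\frac{\partial G}{\partial z_j}-\sum_l\gamma_l\frac{\partial Y_l}{\partial z_j}=\phi r_j.\tag{17}$$
So the gradient in $\mathbf z'$ also vanishes.

We next show that $\boldsymbol\gamma>0$. If $\zeta=\phi=0$ and $\boldsymbol\lambda=0$, then $\gamma_l=w_le^{-y_l}>0$. Assume now that at least one of $\zeta,\phi,\boldsymbol\lambda$ is nonzero. Multiply the $j$-th coordinate of (15) by $h(r_j)$ and sum. By (13),
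$$(1-\kappa)A=\Big(\frac\zeta{(1+x)^2}-\phi\Big)\sum_jh(r_j)+\sum_l\lambda_l\sum_jh(r_j)\,\partial_j\sigma_l.\tag{18}$$
The right side is positive by (14), so $\kappa<1$.

Since $M\ge2$, each $g_l$ and the sum $\sum_le^{y_l+\epsilon S_l}$ have positive derivatives in every $z_j$. Hence $d_j:=\partial G/\partial z_j-\phi r_j>0$. Also,
$$\frac{\partial Y_l}{\partial z_j}=(1+\epsilon r_j)\mathbb 1_{\{j=l\}}-\frac{r_j}{h(1+x)}.$$
With $\Gamma=\sum_l\gamma_l$, equation (17) therefore reads
$$\gamma_j=\frac{d_j}{1+\epsilon r_j}+\Gamma\frac{h(r_j)}{h(1+x)}.$$
Summing over $j$ gives $(1-\kappa)\Gamma>0$. Thus $\Gamma>0$, and then every $\gamma_j>0$.

All terms of $L$ are now convex. The term $\sum_lw_le^{-y_l'}$ has a positive definite Hessian in $\mathbf y'$, and the term $\Gamma\log(1+S')$ has a positive definite Hessian in $\mathbf z'$. So the Hessian of $L$ is positive definite, and $(\mathbf y,\mathbf z)$ is its unique minimizer. For any other feasible point of Problem 2,
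$$f(\mathbf y',\mathbf z')-\phi x\log S'\ \ge\ L(\mathbf y',\mathbf z')-\boldsymbol\lambda^{\!\top}\mathbf b\ >\ L(\mathbf y,\mathbf z)-\boldsymbol\lambda^{\!\top}\mathbf b\ =\ F(\mathbf r)-\phi x\log x.$$
This is (16). ∎

**Step 3:** Problem 1 is feasible, since $\sigma_l\to0$ as $\mathbf r\to0$. For every $l$ we have $F\ge w_l/r_l$ and $F\ge w_le^{\epsilon S_l}$. As $M\ge2$, the sublevel sets of $F$ are compact subsets of $(0,\infty)^M$, so a global minimizer exists.

By the linear independence in Lemma 6, every local minimizer is a KKT point with a unique multiplier. By (16) with $\phi=0$, any KKT point $\mathbf r$ yields the unique solution $(\log\boldsymbol\mu(\mathbf r),\log\mathbf r)$ of Problem 2, with value $F(\mathbf r)$. Hence there is only one KKT point, and both parts of Theorem 1 follow. ∎

### B. The Proofs of Theorem 2 and Corollary 4

**Step 1:** At a fixed total rate, the energy constraints are the caps (8).

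**Lemma 8.** *If $\mathbf r>0$ has sum $x$, then $\sigma_l(\mathbf r)-b_l$ and $r_l-u_l(x)$ have the same sign. On the open set $\{x:U(x)>x\}$, the equation defining $\beta(x)$ has a unique root, and $\Phi$ is continuous.*

*Proof.* If $x\le b_l(1+x)$, then $\sigma_l<x/(1+x)\le b_l$ and $r_l<x=u_l(x)$. Otherwise, (3) gives
$$\epsilon e^{\epsilon x}(1+x)(\sigma_l-b_l)=\epsilon e^{\epsilon x}\big(x-b_l(1+x)\big)-\epsilon S_le^{\epsilon S_l}.$$
Applying the increasing function $W_0$ to the two terms on the right shows that their difference has the sign of $\epsilon(x-u_l(x))-\epsilon S_l=\epsilon(r_l-u_l(x))$.

The sum $\sum_l\min\{u_l(x),\psi(\beta\sqrt{w_l})\}$ is continuous in $(x,\beta)$. It increases strictly in $\beta$ from $0$ until it reaches $U(x)$. If $U(x)>x$, it crosses the level $x$ strictly at a single point. This point is therefore continuous in $x$, and so is $\Phi$. ∎

**Step 2:** We identify the form of $\mathbf r^\star$. For $\mathbf r$ with sum $x$,
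$$\frac{A_l}{h(r_l)}=\frac{w_l(1+x)e^{\epsilon x}}{\chi(r_l)^2}.\tag{19}$$
Writing $\eta_l=\lambda_lD_l$, equation (13) gives
$$\partial_j(F+\boldsymbol\lambda^{\!\top}\boldsymbol\sigma)=\Xi-\frac{A_j}{h(r_j)}+\eta_j,\qquad\Xi:=\frac A{h(1+x)}+\frac\zeta{(1+x)^2}-\sum_l\eta_lq_l.\tag{20}$$

The vector $\mathbf r(x)$ is feasible by Lemma 8. At this vector, choose $\eta_l=A_l/h(r_l)-\nu$. By (9) and (19), $\eta_l\ge0$, and $\eta_l>0$ only if $r_l=u_l(x)$. Thus, by (20),
$$\mathbf r(x)\text{ satisfies the equations (15) with }\boldsymbol\lambda\ge0\text{ and }\phi=\Xi-\nu=\Phi(x).\tag{21}$$

Now consider $\mathbf r^\star$. Feasibility gives $r_l^\star\le u_l(x^\star)$ for all $l$, so $U(x^\star)\ge x^\star$. If equality holds, then $\mathbf r^\star=\mathbf u(x^\star)=\mathbf r(x^\star)$.

Otherwise some constraint $j$ is slack. The KKT conditions and (20) give $\Xi=A_j/h(r_j^\star)>0$. Define $\beta>0$ by $\Xi=(1+x^\star)e^{\epsilon x^\star}/\beta^2$. The KKT conditions also give $A_l/h(r_l^\star)\ge\Xi$ for all $l$, with equality if $r_l^\star<u_l(x^\star)$. By (19), $r_l^\star=\min\{u_l(x^\star),\psi(\beta\sqrt{w_l})\}$. Lemma 8 then gives $\beta=\beta(x^\star)$. Hence $\mathbf r^\star=\mathbf r(x^\star)$, $\nu=\Xi$ and $\Phi(x^\star)=0$.

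In both cases, the right side of (12) fails at $x^\star$.

**Step 3:** We prove (12). Suppose that $U(x)>x$ and $\Phi(x)<0$. Then $x\ne x^\star$ by Step 2. By (21) and (16),
$$F(\mathbf r(x))\ge F^\star>F(\mathbf r(x))+\Phi(x)\,x\log(x^\star/x).$$
This forces $x<x^\star$.

Conversely, let $x<x^\star$. By (14), the vector $(x/x^\star)\mathbf r^\star$ satisfies every constraint strictly, so $U(x)>x$ by Lemma 8. Thus $\Phi$ is continuous on $(0,x^\star)$. It has no zero there, because by (21) a zero would give a second KKT point.

For $x\le b_{\min}$ no cap is active. Then $A_l=\nu h(r_l)$ for all $l$, and
$$\Phi(x)=\nu(\kappa-1)+\frac{\zeta}{(1+x)^2}.$$
As $x\to0$, we have $\kappa\le x/h(1)\to0$ and $\nu\ge w_1/x^2\to\infty$. Hence $\Phi$ is negative near $0$, and therefore on all of $(0,x^\star)$. This proves Theorem 2. ∎

*Proof of Corollary 4.* By (12), the algorithm maintains $\rho_-<\rho^\star\le\rho_+$. After $k$ iterations, $\rho_+-\rho_-=2^{-k}$. Once $2^{-k}\le\delta\rho^\star/(1+\delta)$, we have $\rho_-\ge\rho^\star/(1+\delta)$, so $2^{-k}\le\delta\rho_-$ and the algorithm stops.

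The output has $0<x<x^\star$. By (21) and (16), $\mathbf r(x)$ is optimal among feasible vectors with sum $x$. One such vector is $t\mathbf r^\star$, where $t=x/x^\star<1$. It satisfies
$$\frac1{\mu_l(t\mathbf r^\star)}=\frac{x^\star e^{\epsilon tS_l^\star}}{\rho_-\,r_l^\star}\le\frac{\rho^\star}{\rho_-}\cdot\frac1{\mu_l(\mathbf r^\star)}.$$
Hence $F(\mathbf r(x))\le(\rho^\star/\rho_-)F^\star\le(1+\delta)F^\star$.

Finally, let $\zeta=0$. If constraint $l$ is active at $\mathbf r^\star$, then $\rho^\star>\sigma_l=b_l$. If none is active, (18) gives $\kappa=1$, so $x^\star>h(1+x^\star)$. This means $\epsilon\rho^\star>(1-\rho^\star)^2$, which implies $\rho^\star>1/(2+\epsilon)$. ∎

### C. The Proof of Theorem 3

Write $p_l=r_l/(1+S)$. Steps 1–3 treat $B\ge1$, and Step 4 treats $B<1$.

**Step 1:** We evaluate $\mathbf r^\circ$. Since $x^\circ=\epsilon^{-1/2}+O(1)$,
$$F(\mathbf r^\circ)=\Big(1+\frac1{x^\circ}\Big)\sum_l\frac{w_l}{a_l}e^{\epsilon x^\circ(1-a_l)}=C_1+(2C_1-\bar w)\sqrt\epsilon+O(\epsilon).$$
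Let $\lambda_l^0=w_l/a_l^2-\nu_0\ge0$. This number is zero unless $a_l=b_l$. We have
$$K=\sum_l(1-a_l)\Big(\frac{w_l}{a_l}+\lambda_l^0a_l\Big)\ge\nu_0\sum_la_l(1-a_l)>0.\tag{22}$$
Expanding the definition of $K$ gives
$$2C_1-\bar w-2\sqrt{\nu_0K}=(\sqrt{\nu_0}-\sqrt K)^2+\sum_l\lambda_l^0a_l^2.$$
If the last sum is zero, then $K=\nu_0(1-\sum_la_l^2)<\nu_0$. So the right side is always positive.

**Step 2:** We bound $F^\star$ from below. Using $\frac1p+\frac{p-a}{a^2}=\frac1a+\frac{(p-a)^2}{a^2p}$ and $1-\sum_lp_l=\frac1{1+S}$, we obtain for every $\mathbf r$
$$\begin{aligned}F+\sum_l\lambda_l^0(\sigma_l-b_l)=C_1&+\sum_l\frac{w_l(p_l-a_l)^2}{a_l^2p_l}+\frac{\nu_0}{1+S}\\&+\sum_l\frac{w_l}{p_l}(e^{\epsilon S_l}-1)+\sum_l\lambda_l^0(\sigma_l-p_l).\end{aligned}\tag{23}$$
Every term on the right is nonnegative. If $S$ is of exact order $\epsilon^{-1/2}$, then
$$e^{\epsilon S_l}-1=\epsilon S(1-p_l)+O(\epsilon),\qquad\sigma_l-p_l=\epsilon Sp_l(1-p_l)+O(\epsilon).\tag{24}$$
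If also $\mathbf p\to\mathbf a$, then by (22) the right side of (23) equals
$$C_1+\frac{\nu_0}S+K\epsilon S+\sum_l\frac{w_l(p_l-a_l)^2}{a_l^2p_l}+O\big(\sqrt\epsilon\,\|\mathbf p-\mathbf a\|+\epsilon\big).\tag{25}$$

At $\mathbf r^\star$, the left side of (23) is at most $F^\star\le F(\mathbf r^\circ)=C_1+O(\sqrt\epsilon)$. Therefore $\|\mathbf p-\mathbf a\|^2$, $1/(1+S)$ and $\epsilon\sum_lS_l=\epsilon(M-1)S$ are all $O(\sqrt\epsilon)$, and (25) applies. Its quadratic term absorbs $O(\sqrt\epsilon\|\mathbf p-\mathbf a\|)$ up to $O(\epsilon)$. Since $\nu_0/S+K\epsilon S\ge2\sqrt{\nu_0K\epsilon}$,
$$F^\star\ge C_1+2\sqrt{\nu_0K\epsilon}-O(\epsilon).$$

**Step 3:** We construct a matching feasible vector. Choose $j$ with $\lambda_j^0=0$, which exists by the minimality of $\beta_0$. If $B>1$, choose it with $a_j<b_j$. Let $x_0=\sqrt{\nu_0/(K\epsilon)}$ and $x=x_0-c$, where $c$ is a constant fixed below.

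For $l\ne j$, set $r_l=u_l(x)$ if $a_l=b_l$, and $r_l=a_lx$ otherwise. Set $r_j=x-\sum_{l\ne j}r_l$. When $a_l=b_l$, Lemma 8 and (24) give
$$\frac{u_l(x)}{1+x}=a_l-\epsilon xa_l(1-a_l)+O(\epsilon),$$
uniformly for $x\in[x_0/2,x_0]$. Thus $\mathbf p=\mathbf a+O(\sqrt\epsilon)$ and $\sum_l\lambda_l^0(\sigma_l-b_l)=0$. Every constraint with $a_l<b_l$ holds for small $\epsilon$.

Only constraint $j$ in the case $B=1$ remains, and it is equivalent to $U(x)\ge x$. By (22),
$$\frac{U(x)-x}{1+x}\ge\frac1x-\frac x{x_0^2}-O(\epsilon)\ge\frac{2cK}{\nu_0}\epsilon-O(\epsilon).$$
The implied constant does not depend on $c$, so a large $c$ ensures feasibility for small $\epsilon$. Now (25) gives $F(\mathbf r)=C_1+2\sqrt{\nu_0K\epsilon}+O(\epsilon)$, which proves (a).

**Step 4:** Let $B<1$. Every feasible vector has $S/(1+S)\le\sum_l\sigma_l\le B$, so $S\le B/(1-B)$. Uniformly over feasible vectors,
$$\sigma_l=p_l\big(1+\epsilon S_l+O(\epsilon^2)\big),\qquad F=\sum_l\frac{w_l}{\sigma_l}\big(1+2\epsilon S_l+O(\epsilon^2)\big).\tag{26}$$
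If $\boldsymbol\sigma=\mathbf b+O(\epsilon)$, then $\mathbf p=\mathbf b+O(\epsilon)$, and so $S_l=(B-b_l)/(1-B)+O(\epsilon)$.

We have $U(x)=Mx>x$ for small $x$. For $x>B/(1-B)$ we have $U(x)<x$, since otherwise $\mathbf r(x)$ would be feasible. So $U(\bar x)=\bar x$ for some $\bar x>0$. The vector $\mathbf u(\bar x)$ has $\boldsymbol\sigma=\mathbf b$, and (26) gives the stated upper bound on $F^\star$.

This bound and $F^\star\ge\sum_lw_l/\sigma_l(\mathbf r^\star)$ force $\boldsymbol\sigma(\mathbf r^\star)=\mathbf b+O(\epsilon)$. Then (26) and $\sigma_l\le b_l$ give the matching lower bound. Finally,
$$F(\mathbf r^\circ)=\Big(B+\frac1{x^\circ}\Big)\sum_l\frac{w_l}{b_l}e^{\epsilon(B-b_l)x^\circ}=\sum_l\frac{w_l}{b_l}\Big(1+\epsilon\frac{2B-b_l-b_{\min}}{1-B}\Big)+O(\epsilon^2).$$
Subtracting the two expansions proves (b). ∎

## V. Learning the Optimal Sleep Parameters

Now let $\zeta=0$ and suppose that $\theta=\mathbb E[T]$ is unknown. The scheduler chooses wake-up rates $\mathbf v=\mathbf r/\theta$. Write $J(\mathbf v,\theta)$ and $s_l(\mathbf v,\theta)$ for $F$ and $\sigma_l$ at $\mathbf r=\theta\mathbf v$ and $\epsilon=t_s/\theta$. Let $\mathbf v^\star(\theta)$ and $J^\star(\theta)$ be the optimal rates and the optimal value.

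A policy chooses the rates $\mathbf v_n$ of cycle $n$ from the history of earlier cycles. Its *regret* and its *excess energy use* are
$$R(H)=\sum_{n=1}^H\mathbb E\big[J(\mathbf v_n,\theta)-J^\star(\theta)\big],\qquad X_l(H)=\sum_{n=1}^H\mathbb E\big[s_l(\mathbf v_n,\theta)-b_l\big].$$

This differs from the definition in [1, Section V] in two ways. The regret there is defined through a sampled age process and then bounded by stationary costs, whereas we charge the stationary costs directly. Also, our benchmark is the exact optimum instead of $\mathbf r^\circ$.

To cover observed performance as well, let $\mathcal T$ be the duration of the first $H$ cycles. Let $Z_l$ and $\mathcal T_l$ be the number of deliveries and the transmission time of source $l$ in these cycles.

**Assumption 1.** The scheduler knows an interval $[\theta_{\min},\theta_{\max}]\subset(0,\infty)$. The true mean lies in a fixed compact interval $\Theta\subset(\theta_{\min},\theta_{\max})$ of positive length, and $\operatorname{Var}(T)$ is at most a fixed constant.

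> **Algorithm 2: Certainty-equivalent learning**
> 1. In cycle 1, use $\mathbf v^\star(\theta_{\min})$.
> 2. For $k=0,1,\dots$, let $\hat\theta_k$ be the mean of the first $2^k$ busy periods, clipped to $[\theta_{\min},\theta_{\max}]$. Use $\mathbf v^\star(\hat\theta_k)$ in cycles $2^k<n\le2^{k+1}$.

**Theorem 9 (Logarithmic regret).** *There are constants $c,C>0$, independent of $H\ge2$ and $\theta$, with the following properties.*

*(a) Under Assumption 1, Algorithm 2 has $R(H)\le C\log H$ and $X_l(H)\le C\log H$ for all $l$. Moreover,*
$$\sum_l\frac{w_l\,\mathbb E[\mathcal T]}{\theta\,\mathbb E[Z_l]}\le J^\star(\theta)+C\frac{\log H}H,\qquad\frac{\mathbb E[\mathcal T_l]}{\mathbb E[\mathcal T]}\le b_l+C\frac{\log H}H.\tag{27}$$

*(b) Fix $T_{\max}>\theta_{\max}$. Let $T$ have density proportional to $e^{at}$ on $[0,T_{\max}]$, with $a$ chosen so that the mean is $\theta$. Then every policy satisfies*
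$$\sup_{\theta\in\Theta}\max\{R(H),X_1(H),\dots,X_M(H)\}\ge c\log H.$$

*Proof.* See Appendix D. ∎

The distributions in (b) satisfy the bounded-density assumption of [1]. The lower bound concerns the stationary costs defined above. It does not bound the realized age of schedulers that react to the current ages.

## VI. Conclusions

Once energy use is expressed through both the delivery rates and the wake-up rates, the sleep-wake design problem of [1] becomes convex for every sensing time. This yields its exact solution for peak and time-average age, the leading cost of carrier sensing, and logarithmic learning bounds. All results concern exponential sleep periods in a network where every source can hear every other source. We have not treated hidden terminals or other sleep distributions.

## Appendix A: Derivation of (1) and (2)

Take $\mathbb E[T]=1$. The cycle length $C$ satisfies $\mathbb E[C]=1+1/S$ and $\mathbb E[C^2]=\mathbb E[T^2]+2\mathbb E[C]/S$. A cycle delivers a packet of source $l$ with probability $\alpha_l=r_le^{-\epsilon S_l}/S$, independently of its length. The time $I$ between deliveries is thus a geometric sum of cycle lengths, and
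$$\mathbb E[I]=\frac{\mathbb E[C]}{\alpha_l}=\frac1{\mu_l},\qquad\mathbb E[I^2]=\frac{\mathbb E[C^2]}{\alpha_l}+\frac{2(1-\alpha_l)}{\alpha_l^2}\mathbb E[C]^2.$$
The age just after a delivery has mean $1$ and is independent of the next $I$. So the average peak age is $1+\mathbb E[I]$. By the renewal-reward theorem, the time-average age is
$$1+\frac{\mathbb E[I^2]}{2\mathbb E[I]}=1+\frac{\mathbb E[C^2]}{2\mathbb E[C]}+\frac1{\mu_l}-\mathbb E[C]=\frac1{\mu_l}+\frac{\mathbb E[T^2]}2\cdot\frac S{1+S}.\qquad∎$$

## Appendix B: Proof of Lemma 6

The formula for $\partial_jF$ follows from $\log(1/\mu_l)=\log(1+S)+\epsilon S-\log r_l-\epsilon r_l$ and $1/h(t)=1/t+\epsilon$.

Regard $\sigma_l$ as a function of $(r_l,S)$. Its derivative in $r_l$ is $D_l$. Its derivative in $S$ is
$$\frac{1-(1+r_l)e^{-\epsilon r_l}}{(1+S)^2}=-D_lq_l.$$
This proves (13).

Since $e^{\epsilon r_l}>1$,
$$q_l<\frac{r_l}{(1+S)(1+\epsilon S_l)}<\frac{r_l}{S}.\tag{28}$$
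Thus $\sum_lq_l<1$, so the Jacobian $\operatorname{diag}(D_l)(I-\mathbf q\mathbf 1^{\!\top})$ of $\boldsymbol\sigma$ is invertible. Also, $\sum_jr_j\partial_j\sigma_l=D_l(r_l-Sq_l)>0$. Finally,
$$(1+\epsilon r_l)\sum_jh(r_j)\le r_l+(1+\epsilon r_l)S_l=S+\epsilon r_lS_l\le(1+S)(1+\epsilon S_l).$$
Together with (28), this gives $q_l\sum_jh(r_j)<h(r_l)$, which is the second inequality in (14). ∎

## Appendix C: Proof of Theorem 5

Let $1/N$ be the fraction of time in which the channel is idle. Source $j$ ends idle periods at rate $v_j/N$, and a fraction $e^{-t_sV_j}$ of these attempts succeed. Therefore the relations
$$m_lNe^{t_sV_l}\le v_l\ \ \forall l,\qquad\frac1N+Q(\mathbf m,\mathbf v)\le1\tag{29}$$
hold with equality, where
$$Q(\mathbf m,\mathbf v)=\sum_jm_j\big[\tau_j+\tau_0(e^{t_sV_j}-1)\big]$$
is the fraction of time in which the channel is busy. Given $\mathbf v$, these equalities determine $(\mathbf m,N)$ uniquely, as one sees by substituting the first into the second.

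Source $l$ transmits in its own successes, in the collisions it starts, and in the collisions it joins. Hence
$$\sigma_l=\tau_lm_l+\tau_0m_l(e^{t_sV_l}-1)+\tau_0(e^{t_sv_l}-1)\sum_{j\ne l}m_je^{t_sV_{lj}}.$$
Subtracting this from $1=1/N+Q$ and multiplying by $v_l$ gives
$$v_l(1-\sigma_l)=m_le^{t_sV_l}+v_l\sum_{j\ne l}m_j\big[\tau_j+\tau_0(e^{t_sV_{lj}}-1)\big].$$
So $P_l(\mathbf v)=\tilde P_l(\mathbf m(\mathbf v),\mathbf v)$ for an explicit positive series $\tilde P_l$.

We claim that $\mathbf m>0$ is achievable within the power budgets if and only if some positive $(\mathbf v,N)$ satisfies (29) and
$$\tilde P_l(\mathbf m,\mathbf v)\le P_{\max,l}\quad\forall l.\tag{30}$$
Necessity was shown above. For sufficiency, keep $\mathbf m$ fixed and iterate the map
$$(\mathbf v,N)\longmapsto\Big(\big(m_lNe^{t_sV_l}\big)_l,\ \frac1{1-Q(\mathbf m,\mathbf v)}\Big).$$
The map is continuous and nondecreasing on $\{Q<1\}$. By (29), its first application increases no coordinate. The iterates therefore decrease, stay in $\{Q<1\}$, and are bounded below by $(\mathbf m,1)$. Their limit $(\hat{\mathbf v},\hat N)$ satisfies (29) with equality. Thus $\mathbf m(\hat{\mathbf v})=\mathbf m$ and
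$$P_l(\hat{\mathbf v})=\tilde P_l(\mathbf m,\hat{\mathbf v})\le\tilde P_l(\mathbf m,\mathbf v)\le P_{\max,l},$$
which proves the claim.

After taking logarithms, (29) and (30) are jointly convex in $(\log\mathbf m,\log\mathbf v,\log N,\log\mathbf P_{\max})$. For fixed budgets, they are the constraints of the required convex program. For the interpolation statement, take the convex combination of the two points given by $\mathbf v'$ and $\mathbf v''$, with budgets $P_l(\mathbf v')$ and $P_l(\mathbf v'')$, and apply the claim. ∎

## Appendix D: Proof of Theorem 9

We use two published results.

*Stability of KKT pairs* [13, Theorems 2.1 and 4.1]. Consider a nonlinear program whose data are smooth in the variables and in a parameter. Suppose that, at a KKT pair, the active constraint gradients are linearly independent and the Hessian of the Lagrangian is positive definite. Then the pair extends to nearby parameters as a Lipschitz family of KKT pairs.

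*The van Trees inequality* [14]. Let $\pi$ be a $C^1$ density on $\Theta$ that vanishes at the endpoints and has finite Fisher information $I(\pi)$. Let $\varphi$ be absolutely continuous. Consider $n$ i.i.d. samples from a smooth family with common support and Fisher information at most $\bar I$. Every possibly randomized estimator $\hat\varphi$ satisfies
$$\int\mathbb E_\theta\big[(\hat\varphi-\varphi(\theta))^2\big]\pi(\theta)\,d\theta\ge\frac{(\int\varphi'\pi)^2}{n\bar I+I(\pi)}.$$

Let $\boldsymbol\lambda(\theta)$ be the multiplier of Problem 1, and put
$$\mathcal L_\theta(\mathbf v)=J(\mathbf v,\theta)-J^\star(\theta)+\sum_l\lambda_l(\theta)\big(s_l(\mathbf v,\theta)-b_l\big).$$

**Lemma 10.** *On $[\theta_{\min},\theta_{\max}]$, the maps $\mathbf v^\star$ and $\boldsymbol\lambda$ are Lipschitz, and $\mathbf v^\star$ is not constant on any open interval. There is $c_0>0$ such that, for all such $\theta$ and all $\mathbf v>0$,*
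$$\mathcal L_\theta(\mathbf v)\ge c_0\min\big\{\|\log\mathbf v-\log\mathbf v^\star(\theta)\|^2,1\big\}.\tag{31}$$

*Proof.* Let $L$ be the function of Lemma 7 at the optimum, with $\phi=0$. With $\mathbf z=\log(\theta\mathbf v)$,
$$\mathcal L_\theta(\mathbf v)=L(\mathbf Y(\mathbf z),\mathbf z)-\min L.$$
At its minimizer, $L$ has zero gradient and a positive definite Hessian. So the Hessian of $\mathcal L_\theta$ in $\mathbf z$ is positive definite at the optimum. Lemma 6, the stability theorem and the uniqueness of the KKT pair give local Lipschitz continuity. Compactness makes it global.

The Hessian of $L$ is continuous in $(\theta,\mathbf y,\mathbf z)$. It is therefore uniformly positive definite within distance $1$ of the minimizer. This gives quadratic growth in that ball, and convexity gives a positive lower bound outside it. Hence (31) holds.

Suppose that $\mathbf v^\star\equiv\mathbf v$ on an open interval. The function
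$$s_l(\mathbf v,\theta)=\frac{\theta\,(V-V_le^{-t_sv_l})}{1+\theta V}$$
is strictly increasing in $\theta$, so all constraints are slack on this interval. Then (18) gives $\kappa=1$, that is,
$$\sum_l\frac{v_l}{1+t_sv_l}=\frac{V+1/\theta}{1+t_s(V+1/\theta)}.$$
The right side is strictly decreasing in $\theta$, a contradiction. ∎

**Proof of (a).** All implied constants below are uniform in $\theta\in\Theta$. For $\vartheta\in[\theta_{\min},\theta_{\max}]$, put
$$d=\vartheta-\theta,\qquad \xi_l(\vartheta)=s_l(\mathbf v^\star(\vartheta),\vartheta)-b_l\le0.$$
Let $\dot s_l$ be the partial derivative of $s_l$ in its second argument at $(\mathbf v^\star(\theta),\theta)$. Taylor's theorem and Lemma 10 give
$$s_l(\mathbf v^\star(\vartheta),\theta)-b_l=\xi_l(\vartheta)-\dot s_l\,d+O(d^2).\tag{32}$$

If $\lambda_l(\theta)>0$, then $\xi_l(\theta)=0$, so $\xi_l(\vartheta)=O(|d|)$. Complementary slackness at $\vartheta$ then gives
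$$\lambda_l(\theta)\xi_l(\vartheta)=\big(\lambda_l(\theta)-\lambda_l(\vartheta)\big)\xi_l(\vartheta)=O(d^2).$$
Also $\mathcal L_\theta(\mathbf v^\star(\vartheta))=O(d^2)$, because $\mathcal L_\theta$ and its gradient vanish at $\mathbf v^\star(\theta)$. Therefore
$$J(\mathbf v^\star(\vartheta),\theta)-J^\star(\theta)=d\sum_l\lambda_l(\theta)\dot s_l+O(d^2).\tag{33}$$

Take $\vartheta=\hat\theta_k$, and let $\bar T$ be the sample mean before clipping. Then $\mathbb E[d^2]\le\operatorname{Var}(T)2^{-k}$. Let $d_0>0$ be the distance from $\Theta$ to $\{\theta_{\min},\theta_{\max}\}$. Clipping occurs only if $|\bar T-\theta|>d_0$, so $|\hat\theta_k-\bar T|\le(\bar T-\theta)^2/d_0$. Since $\bar T$ is unbiased, $|\mathbb E[d]|=O(2^{-k})$.

By (32) and (33), each of the $2^k$ cycles of episode $k$ adds at most $O(2^{-k})$ to $R(H)$ and to $X_l(H)$. There are $O(\log H)$ episodes, which proves the first two bounds.

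For (27), let $\bar{\mathbf v}=H^{-1}\sum_n\mathbb E[\mathbf v_n]$. Then
$$\sum_n\mathbb E\|\mathbf v_n-\bar{\mathbf v}\|^2\le\sum_n\mathbb E\|\mathbf v_n-\mathbf v^\star(\theta)\|^2=O(\log H).$$
All these vectors lie in a fixed compact convex subset of $(0,\infty)^M$. So Taylor's theorem gives, for every smooth function $\Psi$,
$$\frac1H\sum_n\mathbb E[\Psi(\mathbf v_n)]=\Psi(\bar{\mathbf v})+O\Big(\frac{\log H}H\Big).$$
Apply this to the conditional mean duration, delivery probability and mean transmission time of a cycle. The left sides of (27) then equal $J(\bar{\mathbf v},\theta)$ and $s_l(\bar{\mathbf v},\theta)$ up to $O(\log H/H)$. Applying it to $J$ and $s_l$ shows that these equal $J^\star(\theta)+R(H)/H$ and $b_l+X_l(H)/H$ up to the same error. This proves (27).

**Proof of (b).** By Lemma 10, some coordinate $\varphi(\theta)=\log v_l^\star(\theta)$ is Lipschitz and nonconstant on $\Theta$. Choose $\pi$ as in the van Trees inequality with $\int\varphi'\pi\ne0$. A narrow squared-cosine bump at an interior Lebesgue point where $\varphi'\ne0$ has this property. The Fisher information of the given family is $1/\operatorname{Var}_\theta(T)$, which is bounded on $\Theta$.

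Let $\hat\varphi_n$ be $\log v_{n,l}$ clipped to the bounded interval $\varphi(\Theta)$. By (31), there is $c_1>0$ with $\mathcal L_\theta(\mathbf v_n)\ge c_1(\hat\varphi_n-\varphi(\theta))^2$.

Given the chosen rates, the laws of the idle periods and of the contention outcomes do not depend on $\theta$. Thus $\hat\varphi_n$ is a randomized estimator based on $n-1$ independent busy periods. The van Trees inequality gives
$$\int\Big(R(H)+\sum_i\lambda_i(\theta)X_i(H)\Big)\pi\,d\theta=\sum_{n=1}^H\int\mathbb E_\theta[\mathcal L_\theta(\mathbf v_n)]\,\pi\,d\theta\ge\sum_{n=1}^H\frac{c_1(\int\varphi'\pi)^2}{(n-1)\bar I+I(\pi)}.$$
The last sum is at least a positive constant times $\log H$. The multipliers are nonnegative and bounded on $\Theta$, so (b) follows. ∎
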